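\documentclass[oneside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Polyhedral Finsler spaces with arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burago and Ivanov proved that local uniqueness of geodesics implies
global uniqueness in a simply connected complex of polyhedra
with smooth strictly convex norms.
We prove a globalization theorem for arbitrary norms, assuming that
the faces are in general position with respect to their singularities.
The property that globalizes is convexity of the distance on products
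of faces. For smooth strictly convex norms its local form is equivalent
to local uniqueness, so we recover the known theorem with a stronger
conclusion. General position cannot be omitted, and convexity cannot
be weakened to local uniqueness: every closed Riemannian surface, the
sphere included, is a limit of polyhedral surfaces with strictly convex
norms and locally unique shortest paths.
\end{abstract}

\maketitle

\section{Preliminaries and discussion}

This paper is about local-to-global properties of shortest paths in
complexes glued from pieces of normed spaces. For Euclidean pieces they
are governed by the Cartan--Hadamard theorem for CAT(0) spaces \cite{BH}.
Burago and Ivanov \cite{BI} found a counterpart for smooth strictly
convex norms. We determine what becomes of it when the norms have
corners or flat parts.

By a \textit{Finsler PL space} we mean a connected locally finite
complex of convex polyhedral subsets of finite-dimensional normed spaces,
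glued by affine isometries of faces, with the induced length metric $|xy|$.
Faces are closed, embedded and of any dimension, and two faces that meet
do so along a face. The metric is always assumed complete, so closed balls
are compact. In contrast to \cite{BI}, the norms are arbitrary unless we
say otherwise.

A \textit{geodesic} is a locally shortest curve. A space is
\textit{non-focusing} if each point has a neighborhood in which any two
points are joined by only one shortest path. The main result of \cite{BI},
Theorem 1.2, says that \textit{in a simply connected non-focusing Finsler
PL space with $C^1$ strictly convex norms, any two points are joined by
exactly one geodesic}. Without smoothness there may be families of
geodesics with common endpoints \cite[Observation 3]{BI}. That example
leaves open whether shortest paths are still unique, and whether the space
is still contractible. To answer these questions we need two notions.

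\begin{definition}
A Finsler PL space is \textit{facewise convex} if the function
$(x,y)\mapsto|xy|$ is convex on $F\times G$ for every two faces $F,G$.
It is \textit{locally facewise convex} if all its tangent cones are
facewise convex.
\end{definition}

For a face $F$, let $V_F$ be the normed space of vectors parallel to $F$.

\begin{definition}
A Finsler PL space has \textit{property} (U) if, for all faces
$E\subset F$, every linear functional on $V_E$ has only one extension
to $V_F$ with the same norm.
\end{definition}

This is property U of Phelps \cite{Ph}, imposed on pairs of faces.
It holds if the norms are $C^1$, since a unit functional is then the
differential of the norm at a vector where it attains its norm.
In dimension two it says that no edge points at a corner of a unit circle.
It is a general position condition: in any given normed space, almost every
subspace of each dimension has unique extensions. This is the theorem that
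almost all shadow boundaries of a convex body are sharp \cite{ELR,Zal},
applied to the dual ball; we do not use it in the proofs.

Call a rectifiable curve \textit{weakly stable} if no curve that has the same
endpoints and is sufficiently uniformly close to it is shorter.
Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a simply connected, locally facewise convex Finsler PL space
with property {\rm(U)}. Then:
\begin{enumerate}
\item $X$ is facewise convex and contractible.
\item The shortest paths between any two points form a connected set.
If the norms are strictly convex, there is only one such path.
\item Every weakly stable curve is a shortest path.
If the norms are $C^1$, every geodesic is a shortest path.
\end{enumerate}
\end{theorem}

The local hypothesis is related to that of \cite{BI} as follows.

\begin{theorem}\label{local}
A locally facewise convex space with strictly convex norms is non-focusing.
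A non-focusing space with $C^1$ strictly convex norms is locally facewise
convex.
\end{theorem}

Together these theorems contain the theorem of Burago and Ivanov.
They also show that the spaces in that theorem have a global convexity
property, although the usual ones fail \cite[Observation 1]{BI}.

One would like to keep only the original local hypothesis, and prove that
shortest paths are unique in every simply connected non-focusing space.
This is false. In fact, without smoothness the non-focusing condition
places no restriction on the large-scale geometry of a surface.

\begin{theorem}\label{surfaces}
For every closed Riemannian surface $M$ and every $\ep>0$, there is a
non-focusing Finsler PL space with strictly convex norms and property
{\rm(U)} which is $(1+\ep)$-bi-Lipschitz homeomorphic to $M$.
\end{theorem}

For $M=S^2$ we get a simply connected non-focusing space that is not
contractible, and hence does not have unique shortest paths.
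The other assumption of Theorem \ref{main} is needed as well.

\begin{observation}\label{plane}
There is a locally facewise convex Finsler PL plane with strictly convex
norms in which two points are joined by more than one shortest path.
\end{observation}

One advantage of convexity over uniqueness is that it survives in limits.

\begin{observation}
Let $X_k$ be simply connected non-focusing spaces with $C^1$ strictly
convex norms, built on the same complex as $X$. Suppose that the
bi-Lipschitz constants of the identity maps $X_k\to X$ tend to $1$.
If the norms of $X$ are strictly convex, then $X$ has unique shortest paths.
\end{observation}

\begin{proof}
Each $X_k$ is facewise convex by Theorems \ref{main} and \ref{local}.
Hence so is $X$, and Theorem \ref{unique} below applies.
\end{proof}

This settles the case of a fixed complex in \cite[Problem 2]{BI}.
It also applies to saddle PL surfaces, which are non-focusing in any
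$C^1$ strictly convex normed space \cite[Theorem 4.1]{BI}.
Approximating the ambient norm by such norms, we see that a complete
simply connected saddle PL surface in any strictly convex normed space
has unique shortest paths.

The other globalization results we know of rest on Busemann convexity:
those of Alexander and Bishop \cite{AB}, of Miesch \cite{Mie} for
bicombings, and the criterion of Haettel, Hoda and Petyt
\cite[Theorem 2.12]{HHP} for normed complexes. The last one allows
non-smooth norms and complexes that are not locally finite, but requires
the union of any two intersecting maximal cells to be Busemann convex.
This can fail already for two glued half-planes, which are always
facewise convex. From \cite{BI} we take the plan of showing that all
critical curves are local minima and then excluding a mountain pass.
The proof of stability given there uses differentiability, and the curve
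shortening uses local uniqueness; both have to be replaced.

We leave two questions open.

\begin{problem}
Does Theorem \ref{main} hold for complexes that have finitely many
isometry types of faces but are not locally finite?
\end{problem}

\begin{problem}
Does Theorem \ref{surfaces} hold in higher dimensions?
\end{problem}

Section \ref{s:convex} relates facewise convexity to uniqueness and proves
Theorem \ref{local}. In Section \ref{s:stable} we give a finite-dimensional
test for a curve to be a local minimum of length.
Section \ref{s:global} deduces Theorem \ref{main} from it.
The examples of Observation \ref{plane} and Theorem \ref{surfaces}
are constructed in Section \ref{s:examples}.

\section{Convexity and uniqueness of shortest paths}
\label{s:convex}

A neighborhood of a point $o\in X$ is identified, isometrically and
affinely on faces, with a neighborhood of the apex in the tangent cone.
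We call an open ball $B_r(o)$ \textit{conical} if $B_{3r}(o)$ lies in such
a neighborhood. Shortest paths between points of a conical ball are the
same in $X$ and in the cone. A face that meets the ball contains $o$, and
the intersection is convex.

For every $x$ in the ball, the segment $[o,x]$ is a shortest path. If the
norms are strictly convex it is the only one, and consequently all
geodesics are broken lines. These facts are Lemmas 2.1 and 2.2 of
\cite{BI}. Their proofs do not use smoothness, and the first fact does not
use strict convexity either.

If $o$ lies in the relative interior of a face $E$, the tangent cone is
invariant under translations by $V_E$. Thus for $x$ near $o$ and short
$v\in V_E$, the point $x+v$ is defined and belongs to every face containing $x$.

Let $M(p,q)$ be the compact space of unit speed shortest paths from $p$
to $q$, with the uniform metric.

\begin{theorem}\label{unique}
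In a facewise convex space $M(p,q)$ is connected. If the norms are
strictly convex, it consists of one path.
\end{theorem}

\begin{proof}
Let $L=|pq|$. Convexity allows us to splice shortest paths.

\begin{lemma}\label{splice}
Let $\gamma_1,\gamma_2\in M(p,q)$ coincide outside $(a,b)$, and let
$0<\ep,\ep'\le b-a$. Suppose that $\gamma_1|_{[a,a+\ep]}$ and
$\gamma_2|_{[b-\ep',b]}$ are segments in faces. Then some
$\gamma_3\in M(p,q)$ coincides with $\gamma_1$ on $[0,a+\ep/2]$ and with
$\gamma_2$ on $[b-\ep'/2,L]$.
\end{lemma}

\begin{proof}
By facewise convexity,
\begin{align*}
 |\gamma_1(a+\tfrac\ep2)\,\gamma_2(b-\tfrac{\ep'}2)|
 &\le \tfrac12|\gamma_1(a+\ep)\,\gamma_2(b)|
     +\tfrac12|\gamma_1(a)\,\gamma_2(b-\ep')|\\
 &= b-a-\tfrac\ep2-\tfrac{\ep'}2 .
\end{align*}
It remains to join these two points by a shortest path.
\end{proof}

Suppose that $M(p,q)$ is a disjoint union of nonempty compact sets
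$M_1,M_2$. By compactness we can choose $\gamma_i\in M_i$ that coincide
outside an interval $(a,b)$ of the least possible length. Replace
$\gamma_1|_{[a,a+\ep]}$ and $\gamma_2|_{[b-\ep,b]}$ by segments.
For small $\ep$ the new paths still belong to $M_1$ and $M_2$.
The path $\gamma_3$ given by the lemma coincides with each of them outside
a shorter interval. This is a contradiction whichever set contains $\gamma_3$.

Now let the norms be strictly convex, and suppose that there are two
shortest paths. Removing their common final part, we may assume that they
end with different segments of length $r<L$ in a conical ball about $q$.
Among all pairs $\gamma_1,\gamma_2\in M(p,q)$ with these final segments,
take one with the longest common initial part $[0,a]$; then $a<L-r$.
Apply the lemma with $b=L$, $\ep'=r$ and small $\ep$. The final arc of
$\gamma_3$ of length $r$ is a segment, and its last half is that of
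$\gamma_2$. So $\gamma_3$ and $\gamma_2$ have the same final segment of
length $r$, and the pair $\gamma_1,\gamma_3$ contradicts the choice of $a$.
\end{proof}

Facewise convexity means that the function
\begin{equation}\label{e:f}
 f(s)=|x(s)\,y(s)|,\qquad s\in[0,1],
\end{equation}
is convex whenever $x$ and $y$ are affine maps into faces. It is enough
to check this when $f$ has no zeros. Indeed, unless $f\equiv0$, it has at
most one zero, and a continuous function that is convex on each side of
its minimum point is convex.

\begin{theorem}\label{smooth}
A space with $C^1$ strictly convex norms and unique shortest paths is
facewise convex.
\end{theorem}

\begin{proof}
By continuity we may assume that $x$ and $y$ in \eqref{e:f} map into the
relative interiors of faces $F$ and $G$. We also assume $f>0$.

First we show that $f$ is $C^1$. Fix $s_0$ and a small $r>0$. For $s$ near
$s_0$, let $u(s)$ and $w(s)$ be the points of the shortest path from $x(s)$
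to $y(s)$ at distance $r$ from its ends. They are continuous in $s$ by
uniqueness and the Arzel\`a--Ascoli theorem. The tangent cone at $x(s_0)$
is also a cone with apex $x(s)$, and similarly for $y$. Hence, for $s,s'$
near $s_0$,
$$
 f(s')\le\|x(s')-u(s)\|+|u(s)\,w(s)|+\|y(s')-w(s)\|,
$$
with equality for $s'=s$. The norms here are taken in faces containing
$u(s)$ and $w(s)$. Since they are $C^1$, we get
$f(s')-f(s)\le\lambda(s)(s'-s)+o(|s'-s|)$ uniformly, with a continuous
function $\lambda$. Interchanging $s$ and $s'$ shows that $f'=\lambda$.

Consider a finite sequence $\sigma=(F_1,\dots,F_k)$ of faces such that
$F\subset F_1$, $G\subset F_k$ and consecutive faces intersect.
Let $f_\sigma(s)$ be the infimum of lengths of broken lines from $x(s)$ to
$y(s)$ with $k$ sides, the $j$th side lying in $F_j$. This is a convex
function, and $f_\sigma\ge f$. Shortest paths are broken lines, so for each
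$s\in(0,1)$ some $f_\sigma$ equals $f$ at $s$. Then $f'(s)$ is a subgradient
of $f_\sigma$ at $s$.

Suppose that $f'(a)>f'(b)$ for some $a<b$. For $\mu\in(f'(b),f'(a))$, let
$s_\mu$ be the last point of $[a,b]$ where $f'=\mu$. It is strictly
decreasing in $\mu$. There are only countably many $\sigma$, so the same
$\sigma$ serves two of the points $s_\mu$. This contradicts the
monotonicity of subgradients of $f_\sigma$.
\end{proof}

By scaling, a space is non-focusing if and only if its tangent cones have
unique shortest paths. Theorem \ref{local} follows by applying Theorems
\ref{unique} and \ref{smooth} to these cones.

\section{Stability of curves}
\label{s:stable}

In this section and the next, $X$ is locally facewise convex and has
property (U). By Theorem \ref{unique}, the set $M(p,q)$ is connected
whenever $p$ and $q$ lie in one conical ball. We use this together with
the following elementary fact: if nonempty connected sets $S_\tau$ are
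indexed by a compact connected space, and $\{(\tau,a):a\in S_\tau\}$ is
compact, then $\bigcup S_\tau$ is connected.

Fix affine maps $x,y$ from $[0,1]$ into faces, with $x(s)\ne y(s)$ for all
$s$, and an affine function $\psi\colon[0,1]\to\R$. Let $\Omega$ be the
set of pairs $\omega=(s,\gamma)$, where $\gamma\colon[0,1]\to X$ is a
rectifiable constant speed curve from $x(s)$ to $y(s)$. The distance
between $(s,\gamma)$ and $(s',\gamma')$ is $|s-s'|$ plus the infimum of
uniform distances between reparameterizations of $\gamma$ and $\gamma'$. Put
$$
 J(\omega)=\psi(s)+\len(\gamma),\qquad
 \Omega_c=\{\omega:J(\omega)\le c\}.
$$
The functional $J$ is lower semicontinuous, and the sets $\Omega_c$ are compact.

A \textit{division} of $\omega$ is a sequence $0=t_0<\dots<t_{n+1}=1$
such that each arc $\gamma([t_i,t_{i+1}])$ lies in a conical ball.
Put $m_i=\gamma(t_i)$, and let $E_i$ be the face containing $m_i$ in its
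relative interior. We call $z=(s,m_1,\dots,m_n)$ the \textit{chain} of
the division. Define $\Phi\colon[0,1]\times X^n\to\R$ by
$$
 \Phi(s,p_1,\dots,p_n)=\psi(s)+\sum_{i=0}^n|p_ip_{i+1}|,
 \qquad p_0=x(s),\quad p_{n+1}=y(s).
$$
Near $z$ this function is convex on the product of $[0,1]$ with any $n$
faces. We have $\Phi(z)\le J(\omega)$, with equality exactly when all the
arcs are shortest paths.

The division is \textit{regular} if each $t_i$, $1\le i\le n$, is a limit
from the left of parameters $t$ with $\gamma(t)\in E_i$. A subset of $\R$
has at most countably many points isolated from the left, so a small
perturbation makes any division regular. In particular, every $\omega'$
close to $\omega$ has a regular division whose chain is close to $z$.

\begin{definition}
A regular division is \textit{tight} if $\Phi(z)=J(\omega)$ and $z$ is a
local minimum point of $\Phi$.
\end{definition}

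\begin{theorem}\label{stability}
If $\omega$ is a local minimum point of $J$, then all its regular divisions
are tight. Conversely, suppose that for some regular division
$\Phi(z)=J(\omega)$ and $z$ is a local minimum point of $\Phi$ on
$[0,1]\times E_1\times\dots\times E_n$. Then $\omega$ is a local minimum
point of $J$.
\end{theorem}

\begin{proof}
Property (U) enters only through the next lemma, which takes the place of
the orthogonal slices of \cite{BI}.

\begin{lemma}\label{extension}
Let $B$ be a conical ball and $\Theta$ a function on $B\times B$ that is
$1$-Lipschitz in each argument and convex on products of faces.
Put $h(p)=\Theta(p,p)$. Let $m\in B$ lie in the relative interior of a face
$E$ and be a local minimum point of $h|_E$. Suppose that
$$
 \min\{\Theta(a,m),\Theta(m,a)\}\le h(m)-\|a-m\|
$$
for some $a\in E\cap B$, $a\ne m$. Then $h\ge h(m)$ on $F\cap B$ for every
face $F\supset E$. In particular, $m$ is a local minimum point of $h$.
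\end{lemma}

\begin{proof}
Identify the affine hull of $F$ with $V_F$ so that $m=0$. Extend $\Theta$
from $(F\cap B)^2$ to $V_F^2$ by
$$
 \bar\Theta(p,p')=\inf_{b,b'\in F\cap B}
 \{\Theta(b,b')+\|p-b\|+\|p'-b'\|\}.
$$
This function is convex and $1$-Lipschitz in each argument. Its restriction
to the subspace $\{(p,p):p\in V_E\}$ has a minimum at the origin. By the
Hahn--Banach theorem, it has a subgradient $(\xi,\xi')$ at the origin that
vanishes on this subspace. Thus $\xi=-\xi'$ on $V_E$, and both functionals
have norm at most~$1$. By assumption one of them takes a value at most
$-\|a\|$ at $a$. So $\xi$ and $-\xi'$ are extensions of norm $1$ of the same
functional of norm $1$ on $V_E$. By (U) they are equal, and
$h(p)\ge h(m)+\xi(p)+\xi'(p)=h(m)$ on $F\cap B$.
\end{proof}

We apply the lemma to functions of the following kind. Fix $i$, denote by
$w$ the collection of variables of $\Phi$ other than $p_i$, and write
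$w^\pm$ for $p_{i\pm1}$. Then
$$
 \Phi(w,p_i)=R(w)+|w^-p_i|+|p_iw^+|,
$$
where $R$ is the sum of the remaining terms. Let $w_0$ be the value of $w$
at $z$. For a small convex set $W\ni w_0$ in a product of faces and $[0,1]$, put
\begin{equation}\label{e:theta}
 \Theta(p,p')=\inf_{w\in W}\{R(w)+|w^-p|+|p'w^+|\}.
\end{equation}
This function is $1$-Lipschitz in each argument. It is convex on products
of faces within any ball $B$ on which the last two terms are. From now on,
$c=J(\omega)$.

\begin{lemma}\label{restricted}
A division as in the second part of the theorem is tight.
\end{lemma}

\begin{proof}
Take a small interval $I$ about $s$ in $[0,1]$ and small conical balls
$B_j$ about $m_j$, so that $\Phi\ge c$ on $I\times\prod(E_j\cap B_j)$.
Given faces $F_j\supset E_j$, we replace $E_j$ by $F_j$ in this inequality,
one index at a time. At the $i$th step let $W$ be the product of the
current ranges of the other variables, and define $\Theta$ by
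\eqref{e:theta}. Then $h\ge c=h(m_i)$ on $E_i\cap B_i$. By regularity there
is a point $a=\gamma(t)\in E_i\cap B_i$ with $t_{i-1}<t<t_i$. Since
$\gamma$ is shortest on $[t_{i-1},t_i]$, we have $a\ne m_i$ and
$\Theta(a,m_i)\le c-\|a-m_i\|$. Lemma \ref{extension} gives $h\ge c$ on
$F_i\cap B_i$, as required. The resulting products cover a neighborhood of $z$.
\end{proof}

\begin{lemma}\label{delete}
Suppose that a division is tight and $\gamma([t_{i-1},t_{i+1}])$ lies in a
conical ball $B$. Then it remains tight after $t_i$ is deleted.
\end{lemma}

\begin{proof}
Let $W$ be a compact convex neighborhood of $w_0$ in
$[0,1]\times\prod_{j\ne i}E_j$, and define $\Theta$ and $h$ on $B$ by
\eqref{e:theta}. Call $p\in B$ \textit{good} if $h\ge c$ in a neighborhood
of $p$. We take $W$ so small that $m_i$ is good, and that $w^\pm\in B$ and
$|w^-m_{i-1}|\le|m_{i-1}m_i|$ for all $w\in W$.

It suffices to prove that $m_{i+1}$ is good. Indeed, for $w\in W$ near
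$w_0$ we then have
$$
 R(w)+|w^-w^+|=\Phi(w,w^+)\ge h(w^+)\ge c.
$$
The left-hand side is the function $\Phi$ of the new division, restricted
to the faces $E_j$. Its value at $w_0$ is at most $J(\omega)=c$,
so Lemma \ref{restricted} applies.

Suppose that $m_{i+1}$ is not good, and let $q=\gamma(t^*)$ be the first
point after $m_i$ that is not good. By continuity $h(q)\ge c$, whereas
$h(q)\le\Phi(w_0,q)\le J(\omega)=c$. So equalities hold, and $\gamma$ is
shortest on $[t_{i-1},t^*]$. It follows that $|w^-q|\ge|m_iq|>0$ for all
$w\in W$. Choose $0<r<|m_iq|$ such that the closed $r$-ball about $q$ lies
in $B$ and in a conical ball about $q$.

The set $W_q=\{w\in W:\Phi(w,q)=c\}$ is the minimum set of a convex
function, so it is convex and compact. Let $D$ be the set of points at
distance $r$ from $q$ on shortest paths from $w^-$ to $q$, over all
$w\in W_q$. Since the sets $M(w^-,q)$ are connected, $D$ is connected.
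If $u\in D$ corresponds to $w$, then
$h(u)\le\Phi(w,u)\le\Phi(w,q)=c$ by the triangle inequality. The set $D$
contains a good point, namely a point of $\gamma$ between $m_i$ and $q$.

Good points form an open subset of $D$. Let us show that it is also closed.
Let $u\in D$ be a limit of good points of $D$; then $h(u)=c$. Let $E$ be
the face containing $u$ in its relative interior. Suppose that $h(u+v)<c$
for some short $v\in V_E$. For a good point $u'\in D$ near $u$, we have
$h(u')=c$ and $h(u'+v)<c$. By convexity $h<c$ on $(u',u'+v]$, which is
impossible for a good point. So $u$ is a local minimum point of $h|_E$.
Furthermore $q\in E$ and
$$
 \Theta(u,q)\le R(w)+|w^-u|+|qw^+|=c-\|q-u\|.
$$
By Lemma \ref{extension}, $u$ is good. Thus all points of $D$ are good.

Since $q$ is not good, there are $q_k\to q$ and $w_k\in W$ with
$\Phi(w_k,q_k)<c$. Let $u_k$ be the point at distance $r$ from $q_k$ on a
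shortest path from $w_k^-$ to $q_k$. Then
$h(u_k)\le\Phi(w_k,u_k)\le\Phi(w_k,q_k)<c$. Along a subsequence, $w_k$
converges to a point of $W_q$ and $u_k$ to a point of $D$. That point is
not good, a contradiction.
\end{proof}

Now we prove the theorem. Under the assumptions of the second part, the
division is tight by Lemma \ref{restricted}. Every $\omega'$ near $\omega$
has a chain $z'$ near $z$, so $J(\omega')\ge\Phi(z')\ge c$.

For the first part, let $\omega$ be a local minimum point, and take a
sufficiently fine regular division. For $z'$ near $z$, joining consecutive
points of $z'$ by shortest paths gives an element of $\Omega$ near
$\omega$. Hence $\Phi(z')\ge c\ge\Phi(z)$, and the division is tight.
By the triangle inequality, it stays tight when we add the points of any
other regular division. Then Lemma \ref{delete} allows us to remove the
original points that do not belong to the other division, one by one.
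\end{proof}

\begin{lemma}\label{geodesics}
If the norms are $C^1$, every geodesic with distinct endpoints is weakly stable.
\end{lemma}

\begin{proof}
Let $x,y$ be constant and $\psi=0$. Choose a regular division of the
geodesic $\gamma$ into shortest paths. For small $\ep$ put
$a_i=\gamma(t_i-\ep)$ and $b_i=\gamma(t_i+\ep)$, and define
$g_i(p)=\|p-a_i\|+\|b_i-p\|$ for $p\in E_i$. Since
$g_i\ge|a_ib_i|=g_i(m_i)$, the differential of $g_i$ at $m_i$ vanishes.
On $[0,1]\times\prod E_i$ we have $\Phi\le\mathrm{const}+\sum g_i(p_i)$,
with equality at $z$. As $\Phi$ is convex there near $z$, it has a local
minimum at $z$, and Theorem \ref{stability} applies.
\end{proof}

\section{Globalization}
\label{s:global}

We keep the notation of Section \ref{s:stable} and assume in addition that
$X$ is simply connected.

\begin{theorem}\label{levels}
The sets $\Omega_c$ are connected or empty, and every local minimum of $J$
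is a global one.
\end{theorem}

\begin{proof}
Let $z$ be a chain in which every two consecutive points lie in a conical
ball. Denote by $\Gamma(z)\subset\Omega$ the set obtained by joining them
by shortest paths in all possible ways. It is connected, and $J=\Phi(z)$
on it. The elementary fact from Section \ref{s:stable} gives two ways of
moving within a sublevel set.

(i) If $z$ is the chain of a division of $\omega$, then $\omega$ and
$\Gamma(z)$ lie in one component of $\Omega_{J(\omega)}$. To see this, let
$S_\tau$, $\tau\in[0,1]$, be obtained from $\omega$ by replacing the initial
fraction $\tau$ of each arc by a shortest path in all possible ways.

(ii) If $z_\tau$ is a continuous path of such chains, then
$\bigcup\Gamma(z_\tau)$ is connected, and $J\le\max\Phi(z_\tau)$ on it.

Say that two elements of $\{J<c\}$ are \textit{$c$-equivalent} if they lie
in one component of $\Omega_t$ for some $t<c$. Let $Z_c$ be the closure of
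$\{J<c\}$. Then $\Omega_c\setminus Z_c$ is the set of local minimum points
of $J$ with value $c$.

\begin{lemma}\label{pass}
Every $\omega\in Z_c$ has a neighborhood $N$ such that
$N\cap\Omega_c\subset Z_c$ and all elements of $N\cap\{J<c\}$ are $c$-equivalent.
\end{lemma}

\begin{proof}
Take a regular division of $\omega$ with chain $z$. Arbitrarily close to $z$
there is a point $z_1=(s_1,m_1+v_1,\dots,m_n+v_n)$ with $v_i\in V_{E_i}$
and $\Phi(z_1)<c$. Indeed, if $\Phi(z)<c$, take $z_1=z$. Otherwise
$\Phi(z)=J(\omega)=c$ and $\omega$ is not a local minimum point, so $z_1$
exists by the second part of Theorem \ref{stability}. Fix such a point $z_1$.

Let $\omega'\in\Omega_c$ be sufficiently close to $\omega$. It has a regular
division with chain $z'=(s',p_1,\dots,p_n)$ close to $z$. The point
$z''=(s_1,p_1+v_1,\dots,p_n+v_n)$ is then close to $z_1$, and can be joined
to $z_1$ by a path in $\{\Phi<c\}$. Moreover $\Phi$ is convex on the
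segment $[z',z'']$.

If $J(\omega')<c$, then $\Phi<c$ on this segment. By (i) and (ii),
$\omega'$ is $c$-equivalent to the elements of $\Gamma(z_1)$.
If $J(\omega')=c$, then $\Phi<c$ on $(z',z'']$, so the division of
$\omega'$ is not tight. By the first part of Theorem \ref{stability},
$\omega'$ is not a local minimum point, that is, $\omega'\in Z_c$.
\end{proof}

Let $\omega_0,\omega_1\in\Omega$ and $J(\omega_0)\le J(\omega_1)$. Since $X$
is simply connected, their curves are joined by a homotopy through curves
from $x(s)$ to $y(s)$, with $s$ varying continuously. A sufficiently fine
partition of $[0,1]$ turns the homotopy into a path of chains. By (i) and
(ii), $\omega_0$ and $\omega_1$ lie in one component of some $\Omega_t$.
Let $c\ge J(\omega_1)$ be the infimum of such $t$. A decreasing intersection
of compact connected sets is connected, so $\omega_0$ and $\omega_1$ lie in
one component $C$ of $\Omega_c$.

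By Lemma \ref{pass}, $Z_c$ is open and closed in $\Omega_c$. The lemma also
assigns to each point of $Z_c$ a $c$-equivalence class, namely that of the
nearby elements of $\{J<c\}$, and this class is locally constant on $Z_c$.
If $c>J(\omega_1)$, then $C\subset Z_c$, so $\omega_0$ and $\omega_1$ are
$c$-equivalent, contrary to the choice of $c$. Hence $c=J(\omega_1)$, which
proves the first assertion. If moreover $J(\omega_0)<J(\omega_1)$, then again
$C\subset Z_c$, so $\omega_1$ is not a local minimum point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be as in \eqref{e:f}, and choose $\psi$ so that $f+\psi$ takes the
same value $c$ at $0$ and $1$. The projection of $\Omega_c$ to $[0,1]$ is
$\{f+\psi\le c\}$. It is connected and contains both endpoints, so $f$ lies
below its chord. The same holds on every subinterval. Thus $X$ is facewise
convex, and (2) follows from Theorem \ref{unique}.

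For curves with distinct endpoints, (3) follows from Theorem \ref{levels}
with constant $x,y$ and $\psi=0$, together with Lemma \ref{geodesics}.
A nonconstant closed curve has subarcs with distinct endpoints that are not
shortest paths, so it satisfies neither hypothesis of (3).

It remains to show that $X$ is contractible. For strictly convex norms,
contract it along the shortest paths to a point. In general we use reduced
\v Cech cohomology of compact metric spaces over a field, and two of its
standard properties \cite{Bre}. First, a class that vanishes on a closed
subset vanishes on a neighborhood of it. Second, let $k\ge1$ and let $\pi$
be a continuous surjection whose fibers have no cohomology in degrees less
than $k$. Then $\pi^*$ is bijective in these degrees and injective in degree
$k$, where its image consists of the classes vanishing on all fibers.
This is the Vietoris--Begle theorem in the form given by the Leray spectral
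sequence.

We show by induction on $k$ that $H^k(M(p,q))=0$ for all $p,q$. The case
$k=0$ is (2). Suppose that $k\ge1$ and that $\alpha$ is a nonzero class of
degree $k$ on $M=M(p,q)$. For $\gamma\in M$ and $a\le b$, the paths in $M$
that agree with $\gamma$ outside $(a,b)$ form a copy of
$M(\gamma(a),\gamma(b))$. By the first property, the triples $(\gamma,a,b)$
for which $\alpha$ is nonzero on this copy form a compact set. Replace $M$
by such a copy with the least $b-a$; this number is positive. Now $\alpha$
vanishes on every closed set of paths that share an initial arc, or share
a final arc, of positive length.

Let $L=|pq|$, fix a small $r>0$, and put $A=\{\gamma(r):\gamma\in M\}$ and
$A'=\{\gamma(L-r):\gamma\in M\}$. The map $M\to A$ has fibers
$M(p,u)\times M(u,q)$. So $A$ has no cohomology in degrees less than $k$,
and the same holds for $A'$. Let $Q\subset M$ consist of the paths that
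begin with the first half of a segment $[p,u]$, $u\in A$, and end with the
second half of a segment $[u',q]$, $u'\in A'$. Replacing initial and final
arcs by segments deforms $M$ into $Q$, so $\alpha|_Q\ne0$.

The natural map $\pi\colon Q\to A\times A'$ is onto by Lemma \ref{splice}.
Its fibers are the spaces of shortest paths between the midpoints of the two
segments. The class $\alpha$ vanishes on the preimages of the slices
$\{u\}\times A'$ and $A\times\{u'\}$. By the second property,
$\alpha|_Q=\pi^*\beta$, where $\beta$ vanishes on all the slices.
By the K\"unneth formula $\beta=0$, a contradiction.

Finally, the shortest paths of length at most $\rho$ that start at $p$ form a
compact contractible space. It maps onto the closed $\rho$-ball about $p$ with
acyclic fibers, so closed balls are acyclic. Every compact subpolyhedron of
$X$ lies in a closed ball, which lies in a larger compact subpolyhedron.
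Hence $X$ has trivial reduced homology over every field, and therefore over
$\mathbb Z$. Being simply connected, it is contractible.
\end{proof}

\section{Non-focusing surfaces}
\label{s:examples}

Let $K$ be a cone with apex $o$, homeomorphic to the plane and glued from
sectors with angles less than $\pi$ and strictly convex norms. Points $p,q$
on different rays from $o$ determine two \textit{fans}, the closed parts into
which these rays cut $K$. Call a fan \textit{straight} if no curve from $p$
to $q$ in it is shorter than $[p,o,q]$.

A fan is straight if the part of it between some two rays carries a
\textit{calibration}. By this we mean a continuous function that is
$1$-Lipschitz on each sector, equal to $-\|\cdot\|$ on the ray on the side
of $p$, and equal to $\|\cdot\|$ on the other ray. Indeed, these two formulas
extend the function to the whole fan, and its increment from $p$ to $q$ is
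$\|p\|+\|q\|$.

The next lemma adapts the convexity argument of \cite[Section 4]{BI}.

\begin{lemma}\label{fans}
Suppose that one of the fans is straight, and let $e_1,\dots,e_m$ be
direction vectors of the consecutive edges inside the other. Then $p$ and $q$
are joined by a unique shortest path, and $|pq|$ is the minimum, over
$t_j\ge0$, of the length $\ell(t)$ of the broken line
$[p,t_1e_1,\dots,t_me_m,q]$.
\end{lemma}

\begin{proof}
Segments of rays are unique shortest paths. Hence a shortest path from $p$
to $q$ either equals $[p,o,q]$, or avoids $o$ and meets each ray in a
connected set. In both cases it lies in one fan and is a broken line of the
indicated form in that fan.

Each fan contains at most one shortest path. Indeed, $\ell$ is convex, so if
it has two minimum points $t,t'$, it is constant between them. By strict
convexity of the norms, corresponding sides of the two broken lines are
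parallel. This gives $t_1=t_1'$, $t_2=t_2'$, and so on, until $q$ or $o$ is
reached. In the latter case both paths are $[p,o,q]$.

If the straight fan contains a shortest path, then $[p,o,q]$ is a shortest
path, and it lies in both fans. So in every case all shortest paths lie in
the other fan.
\end{proof}

\begin{proof}[Proof of Observation \ref{plane}]
Cut $\R^2$ along the horizontal lines through $o=(0,0)$ and $o'=(0,1)$, the
segment $[o,o']$, the rays from $o$ in the directions $(\pm1,-1)$, and the
rays from $o'$ in the directions $(\pm1,1)$. Give the four sectors with angle
$\pi/4$ the Euclidean norm. Give the four right-angled faces the norm
$$
 N(s,t)=0.9\,(|s|+|t|)+0.1\sqrt{s^2+t^2},
$$
in orthonormal coordinates along their sides. These norms are strictly convex
and agree on the edges.

The tangent cone at $o$ or $o'$ has five sectors, and no two Euclidean ones are
adjacent. Any two adjacent sectors carry a calibration that is linear on each.
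To see this, let $a,b,c$ be their consecutive unit edge vectors, and prescribe
the values $-1,\beta,1$ at them. Take $\beta=-1/\sqrt2$ if the first sector is
Euclidean, $\beta=1/\sqrt2$ if the second is, and $\beta=0$ otherwise. The
resulting functionals have norm $1$, because $N(s,t)\ge|s|+0.9|t|$ and
$N(s,t)=N(t,s)$.

For any sectors $F$ and $G$, one of the ways around the apex from $F$ to $G$
passes over two other adjacent sectors, so the corresponding fans are straight.
By Lemma \ref{fans}, the distance on $F\times G$ is the minimum over $t$ of a
convex function of $(p,t,q)$, and is therefore convex. The remaining tangent
cones are tangent cones of these two. So the space is locally facewise convex.

Let $p=(0,-1)$ and $q=(0,2)$. The reflection in the vertical axis is an
isometry, so a unique shortest path from $p$ to $q$ would be the vertical
segment. Put $e=(1,-1)/\sqrt2$. For small $t>0$, replace $[p,o]$ by
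$[p,te,(t,0)]$, replace $[o,o']$ by $[(t,0),(t,1)]$, and modify $[o',q]$
symmetrically. The side $[p,te]$ is shorter than $[p,o]$ by at least $0.9\,t$,
and the next side has length $2t\sin(\pi/8)<0.8\,t$. So the vertical segment is
not a shortest path.
\end{proof}

The proof of Theorem \ref{surfaces} follows a supporting functional around a
vertex by the law of refraction, as Xu and Deng \cite{XD} do for smooth norms.
If the norms are nearly polygonal, the supporting functionals at $p$ and $q$
can be taken near a discrete set. We arrange that they are never almost
opposite, and then a small positive curvature at the vertex goes unnoticed.

\begin{proof}[Proof of Theorem \ref{surfaces}]
Take a smooth triangulation of $M$ and cut each triangle into $n^2$ triangles
in the standard way. Replace each small triangle by the flat one whose sides
are the distances in $M$ between its vertices. As $n\to\infty$, the resulting
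surface $\Sigma$ is $(1+o(1))$-bi-Lipschitz to $M$. Its angles differ by $o(1)$
from those of the curvilinear triangles. So there is $\alpha>0$ such that, for
any $\kappa\in(0,1)$ and all large $n$, the angles of the triangles lie in
$[\alpha,\pi-2\alpha]$ and the total angle at each vertex is within $\kappa$
of $2\pi$. In particular, the degrees of vertices are bounded in terms of $\alpha$.

Put $\delta=\alpha/3$. Below, $c_0>0$ and the constants in $O(\cdot)$ depend
only on $\alpha$. We take $\theta=\pi/k$, where the integer $k$ is large in
terms of $\alpha$ and $\ep$, and then $\kappa=c_0\theta/2$.

\textit{The norms.}
A \textit{grid} is a set of $2k$ Euclidean unit vectors spaced by the angle
$\theta$. Assign a grid to every triangle and every edge of $\Sigma$. The grid
of an edge is regarded in the plane of both adjacent triangles, unfolded along
it. We require the following.

\begin{itemize}
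\item[(a)] No edge bisects the angle between two neighboring vectors of its grid.
\item[(b)] Let $F\ne F'$ be triangles with a common vertex, unfolded into the
plane along either way around it. Let $P$ be the grid of $F$ or of an edge of
$F$, and $P'$ the grid of $F'$ or of an edge of $F'$. Unless both are the grid
of a common edge, each vector of $P$ makes an angle at least $c_0\theta$ with
each vector of $P'$.
\end{itemize}

Such grids can be chosen one at a time. The position of a grid is a point on a
circle of length $\theta$. It is involved in a bounded number of conditions (b),
each excluding an arc of length $2c_0\theta$, and (a) excludes one point.
For small $c_0$ some positions remain.

For a triangle $F$, let $\Lambda_F$ consist of the vectors of the grid of $e$
within angle $\delta$ of $\pm e$, for each edge $e$ of $F$, and the vectors of
the grid of $F$ outside these six disjoint arcs. This set is symmetric, and
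every direction is within $\theta$ of it. Define
$$
 \|v\|_F=\max_{\lambda\in\Lambda_F}\langle\lambda,v\rangle+\theta^2|v|.
$$
This is a strictly convex norm, and $|v|\le\|v\|_F\le(1+\theta^2)|v|$.
The norms of two triangles with a common edge $e$ coincide on the vectors within
angle $\delta-\theta$ of $\pm e$. By (a), they are differentiable at $e$.
So we obtain a Finsler PL space with property (U) that is $(1+\ep)$-bi-Lipschitz
to $M$. It remains to show that shortest paths are unique in the tangent cone at
each vertex, since all other tangent cones are tangent cones of these.

\textit{Refraction.}
Identify functionals with vectors. The unit circle $S_F$ of the dual norm lies
in the annulus $1\le|\xi|\le1+\theta^2$. Each $\xi\in S_F$ attains its norm in a
unique direction $u(\xi)$, which makes an angle at most $2\theta$ with $\xi$.
This direction turns monotonically with $\xi$. If $\lambda\in\Lambda_F$ is
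nearest to the direction of $v$, then $\lambda+\theta^2v/|v|$ belongs to $S_F$
and attains its norm at $v$.

Let $F,F'$ share an edge $e$, and let $\xi\in S_F$. Then there is
$\xi'\in S_{F'}$ with
\begin{equation}\label{e:snell}
 \langle\xi',e\rangle=\langle\xi,e\rangle,\qquad|\xi'-\xi|=O(\theta^2).
\end{equation}
Indeed, if $\xi$ is within angle $\delta/2$ of $\pm e$, the two norms coincide
near $u(\xi)$. In this case we take $\xi'=\xi$, and $u(\xi')=u(\xi)$.
Otherwise the line through $\xi$ orthogonal to $e$ crosses the annulus along a
segment of length $O(\theta^2)$ containing $\xi$, and this segment meets $S_{F'}$.

\textit{A test for straightness.}
Let $p,q$ lie on different rays of the tangent cone at a vertex $o$. Let
$\lambda$ and $\mu$ be vectors nearest to the directions of $p$ and $q$ in the
sets $\Lambda_F$ of the sectors containing them. For a point on an edge, the
nearest vector is the same in both adjacent sectors.

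Unfold one of the fans, and regard polar angles as real numbers. Let $p$, the
edges $e_1,\dots,e_m$ inside the fan, and $q$ have polar angles
$0=\beta_0<\beta_1<\dots<\beta_{m+1}$. The polar angles $a$ of $\lambda$ and $b$
of $\mu$ are within $\theta$ of $0$ and $\beta_{m+1}$. Call $b-a$ the
\textit{width} of the fan. We claim that a fan of width at least
$\pi+c_0\theta/2$ is straight.

Put $\xi_0=-\lambda-\theta^2p/|p|$, and obtain $\xi_j$ from $\xi_{j-1}$ by
\eqref{e:snell} across $e_j$. Since $m$ is bounded, each $\xi_j$ has polar angle
$a+\pi+O(\theta^2)$. So the polar angle $\varphi_j$ of $u(\xi_j)$ is within
$4\theta$ of $\pi$. The functional $\mu+\theta^2q/|q|$ attains its norm at $q$.
Its polar angle $b+O(\theta^2)$ exceeds that of $\xi_m$, so
$\varphi_m\le\beta_{m+1}$ by monotonicity.

Let $j$ be the least index with $\varphi_j\le\beta_{j+1}$. Then
$\varphi_j\ge\beta_j$. This is clear if $\beta_j<\pi-4\theta$. Otherwise $j>0$
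and $\pi-4\theta\le\beta_j<\varphi_{j-1}\le\pi+4\theta$. In this case
$\xi_{j-1}$ is within angle $\delta/2$ of $e_j$, so
$\varphi_j=\varphi_{j-1}>\beta_j$. Thus $u(\xi_j)$ lies in the sector on which
$\xi_j$ is defined. The functionals $\xi_0,\dots,\xi_j$ form a calibration
between the rays of $p$ and $u(\xi_j)$, which proves the claim.

\textit{One of the fans is straight.}
The widths of the two fans add up to the total angle at $o$, which is at least
$2\pi-c_0\theta/2$. So it suffices to find a fan whose width differs from $\pi$
by at least $c_0\theta$; then it or the other fan passes the test.

If $p$ and $q$ lie in one sector, one of the fans has width at most
$\pi-2\alpha+2\theta$. Suppose that they lie in different sectors, and that
$\lambda,\mu$ come from the grid of a common edge $e$. This edge issues from $o$.
Since the angles of the sectors are at most $\pi-2\alpha$, both $\lambda$ and
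$\mu$ are near $e$ rather than $-e$, and one of the fans has width at most
$2\delta$. In the remaining case, (b) applied to $-\lambda$ and $\mu$ gives the
required bound.

By Lemma \ref{fans}, $p$ and $q$ are joined by a unique shortest path. The same
is true for points on one ray. Hence the space is non-focusing.
\end{proof}

\end{document}
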